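\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title{The Colorful Helly Hypothesis:\\ One Point or Exponentially Many Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of convex sets in $\R^d$, colored with $d$ colors so that any $d$ sets of distinct colors intersect. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin proved that either $f(d)$ points pierce some color class, or $g(d)$ lines cross all of $\F$. They asked whether one can take $f(d)=1$. We show that one can, and that the optimal number of lines is then $2^{\Theta(d)}$. We also disprove, for every $d\ge4$, their conjecture that each color class can be crossed by a bounded number of flats, with the $d$ dimensions of these flats adding up to at most $d$.
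\end{abstract}

\noindent\textbf{Keywords:} \textit{colorful Helly theorem, line transversals, flat transversals, random partitions}

\section{Introduction}
\subsection{Colorful Helly-type theorems}

A collection of points, lines or $k$-flats \emph{pierces} (or \emph{crosses}) a family of sets if its union meets every member of the family. We study the transversals that are forced by the following hypothesis.

\begin{definition}
A \emph{$k$-colored family} is a union $\F=\F_1\cup\dots\cup\F_k$ of finite non-empty families of convex sets, called its \emph{color classes}. It \emph{satisfies $\CH$} if $K_1\cap\dots\cap K_k\ne\emptyset$ for every \emph{rainbow} choice $K_1\in\F_1,\dots,K_k\in\F_k$.
\end{definition}

By Lov\'asz's Colorful Helly Theorem \cite{Bar}, a $(d+1)$-colored family in $\R^d$ that satisfies $\CH$ has a class with a common point. What happens to the other $d$ classes was investigated by Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin.

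\begin{theorem}[\cite{MRR}]\label{thm:MRR}
For every $d\ge2$ there are $f(d)$ and $g(d)$ such that any $d$-colored family $\F$ in $\R^d$ that satisfies $\CH$ either has a class that can be pierced by $f(d)$ points, or can be crossed by $g(d)$ lines.
\end{theorem}

Their proof applies the Alon--Kleitman method \cite{AK} repeatedly, so its bounds are compositions of weak $\eps$-net bounds. They showed that $g(d)\ge\lceil (d+1)/2\rceil$, whatever the value of $f(d)$, and asked whether the theorem holds with $f(d)=1$, as it does in the plane. Gomez-Navarro and Rold\'an-Pensado \cite{GR} obtained the optimal planar values $f(2)=1$, $g(2)=2$ and raised the question again. To our knowledge it has remained open for every $d\ge3$.

A more general relation between the classes was also proposed in \cite{MRR}.

\begin{conjecture}[\cite{MRR}]\label{conj}
For every $d$ there is $h$ such that any $d$-colored family in $\R^d$ that satisfies $\CH$ admits integers $k_i\ge0$, with $k_1+\dots+k_d\le d$, for which each $\F_i$ can be crossed by $h$ flats of dimension $k_i$.
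\end{conjecture}

Work on this conjecture has concentrated on $\R^3$; see the survey of B\'ar\'any and Kalai \cite{BK}. B\'ar\'any, Dillon, P\'alv\"olgyi and Varga \cite{BDPV} confirmed it for two classes each of which consists of sets lying in parallel planes. Rubin \cite{Rub} recently proved that some line crosses a fixed fraction of any finite pairwise intersecting family of convex sets in $\R^3$.

\subsection{Our results}

Our main result is that a single point suffices in every dimension.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\F$ be a $d$-colored family in $\R^d$ that satisfies $\CH$. Then
\begin{enumerate}
\item the sets of some color class have a common point, or
\item $\F$ can be crossed by $d^5\,16^{d-1}$ lines.
\end{enumerate}
\end{theorem}

Thus, with $d+1$ colors, either \emph{two} classes each have a common point, or $d^516^{d-1}+1$ lines cross the whole family. The exponential growth is necessary.

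\begin{theorem}\label{thm:lower}
For every $d\ge3$ there is a $d$-colored family in $\R^d$ that satisfies $\CH$, has no class with a common point, and cannot be crossed by fewer than $2^{d/4}/5$ lines.
\end{theorem}

Hence the least $g(d)$ for which Theorem \ref{thm:MRR} holds with $f(d)=1$ is $2^{\Theta(d)}$. The structure theorem of \cite{MRR} for higher-dimensional flats also holds with one point per class.

\begin{theorem}\label{thm:structure}
Let $\F$ be a $(d+1)$-colored family in $\R^d$ that satisfies $\CH$. Then, for some $1\le k\le d$, there are $k$ classes each of which has a common point, while each remaining class can be crossed by $\binom{d+1}{2}^{d-k}$ $k$-flats.
\end{theorem}

In contrast, Conjecture \ref{conj} is false for all $d\ge4$.

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item For every $n$ there are polytopes $A_1,\dots,A_n,B_1,\dots,B_n$ in $\R^4$ such that every $A_i$ meets every $B_j$, no $2$-flat meets five of the $A_i$, and no line meets seven of the $B_j$.
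\item For all $d\ge4$ and $h\ge1$ there is a $d$-colored family in $\R^d$ that satisfies $\CH$ and has the following property. If each $\F_i$ can be crossed by $h$ flats of dimension $k_i$, then $\sum_i k_i\ge d+\lfloor d/4\rfloor$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:structure}. Each class without a common point yields a random partition of $\R^d$. A fixed point argument shows that the walls of $d-1$ such partitions intersect in a polygonal graph that crosses the last class. We count the edges of this graph by means of a ``Comparison'' Lemma, which is proved in Section \ref{sec:comparison}. Sections \ref{sec:lower} and \ref{sec:counter} contain the constructions for Theorems \ref{thm:lower} and \ref{thm:counter}. Section \ref{sec:discussion} lists what remains open.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:structure}}\label{sec:main}

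When looking for transversals we may assume that all sets are non-empty polytopes. Indeed, choose a point in each rainbow intersection, and shrink each set to the convex hull of the chosen points that it contains. This preserves $\CH$, and a class without a common point remains so.

Consider a class of polytopes without a common point. As in \cite{MRR}, we pass to halfspaces. By Helly's theorem, some $d+1$ or fewer of the halfspaces that define these polytopes have empty intersection. Farkas' lemma then gives affine functions $\ell_1,\dots,\ell_s$, with $2\le s\le d+1$, such that
\[
\ell_1+\dots+\ell_s\equiv1,\quad\text{and each $\ell_j$ is non-positive on some set of the class.}
\]
We call $\ell=(\ell_1,\dots,\ell_s)$ a \emph{certificate} of the class.

\begin{definition}
Given a certificate $\ell$ and positive \emph{weights} $E_1,\dots,E_s$, let $J(x)$ be the set of indices $j$ that maximize $\ell_j(x)/E_j$. The \emph{walls} of $\ell$ are the $\binom s2$ closed convex polyhedra
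\[
W_{jk}=\{x\in\R^d : j,k\in J(x)\},\qquad j<k.
\]
\end{definition}

Since the $\ell_j$ sum to $1$, we have $\ell_j(x)>0$ for all $j\in J(x)$. The proof of the next lemma is patterned on Nash's proof of the existence of equilibria \cite{Nash}.

\begin{lemma}\label{lem:walls}
Let $\ell^1,\dots,\ell^m$ be certificates of $\F_1,\dots,\F_m$, with arbitrary weights. If a convex set $C$ meets every rainbow intersection of these classes, then $C\cap W^1\cap\dots\cap W^m\neq\emptyset$ for some walls $W^i$ of $\ell^i$.
\end{lemma}

\begin{proof}
For every tuple $\mathbf j=(j_1,\dots,j_m)$ of indices choose $p_{\mathbf j}\in C$ with $\ell^i_{j_i}(p_{\mathbf j})\le0$ for all $i$. Let $\Delta_i$ be the simplex of probability vectors on the indices of $\ell^i$. For $t=(t^1,\dots,t^m)\in\Delta=\prod_i\Delta_i$ put
\[
x(t)=\sum_{\mathbf j}t^1_{j_1}\cdots t^m_{j_m}\,p_{\mathbf j}\in C.
\]
Let $\Psi(t)\subseteq\Delta$ consist of the tuples whose $i$-th component is supported on $J_i(x(t))$, for every $i$. The correspondence $\Psi$ has a closed graph and non-empty convex values. By Kakutani's fixed point theorem \cite{Kak}, there is $t\in\Psi(t)$.

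Suppose that $J_i(x(t))=\{j\}$ for some $i$. Then $t^i_j=1$, so $x(t)$ is a convex combination of points at which $\ell^i_j\le0$. This contradicts $\ell^i_j(x(t))>0$. Hence $x(t)$ lies on a wall of every certificate.
\end{proof}

From now on, all weights are independent exponential random variables with mean $1$. Inside a simplex, this gives the ``exponential clocks'' partition that Buchbinder, Naor and Schwartz \cite{BNS} used for the multiway cut problem. We will repeatedly use the following observation, in which $\dim\emptyset=-1$.

\begin{quote}
$(*)$ Let $Q\ne\emptyset$ be a fixed convex set, and let $X$ be a random convex set that contains each fixed point with probability $0$. Then $\dim(Q\cap X)<\dim Q$ almost surely.
\end{quote}
Indeed, $X$ almost surely avoids a fixed countable dense subset of $Q$. Observation $(*)$ applies to each wall. Therefore, almost surely, every intersection $W^1\cap\dots\cap W^m$ with $m\le d$ has dimension at most $d-m$.

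\begin{proof}[Proof of Theorem \ref{thm:structure}]
If at least $d$ classes have a common point, take $k=d$. Otherwise let $k$ be the number of such classes; Lov\'asz's theorem gives $k\ge1$. To cross one of the other $d+1-k$ classes, apply Lemma \ref{lem:walls} to the remaining $m=d-k$ of them. There are at most $\binom{d+1}2^{d-k}$ choices of walls, and almost surely each intersection lies in a $k$-flat.
\end{proof}

The same argument gives Theorem \ref{thm:main} with $d^{O(d)}$ lines. To get an exponential bound, we show that most choices of walls have empty intersection. Given a certificate $\ell$, consider the random flat
\[
H=\{x:\xi_1\ell_1(x)+\dots+\xi_s\ell_s(x)=0\},
\]
where the $\xi_j$ are independent standard Cauchy variables. As $\ell(x)\ne0$ for all $x$, observation $(*)$ applies to $H$ too. The next lemma says that all the walls together cost no more than $16$ copies of $H$, however large $s$ is.

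\begin{lemma}[``Comparison'' Lemma]\label{lem:comparison}
For every certificate and every convex set $S$ of dimension at most $1$,
\[
\sum_{j<k}\Pr[W_{jk}\cap S\ne\emptyset]\le16\,\Pr[H\cap S\ne\emptyset].
\]
\end{lemma}

We postpone the proof to Section \ref{sec:comparison}.

\begin{lemma}\label{lem:count}
Fix $r\geq 0$ certificates and a convex polyhedron $Q$ of dimension at most $r$. The expected number of choices of walls, one from each certificate, with $Q\cap W^1\cap\dots\cap W^r\ne\emptyset$ is at most $16^r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Almost surely, every set $S=Q\cap W^1\cap\dots\cap W^{r-1}$ has dimension at most $1$. Condition on the weights of the first $r-1$ certificates, and apply Lemma \ref{lem:comparison} to the last certificate and each such $S$. It follows that our expectation is at most $16$ times the expected number of choices with
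\[
(Q\cap H)\cap W^1\cap\dots\cap W^{r-1}\ne\emptyset,
\]
where $H$ is independent of the weights. By $(*)$, $\dim(Q\cap H)\le r-1$ almost surely. Now condition on $H$ and use the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that no class has a common point. By symmetry, it is enough to cross $\F_d$ by $d^416^{d-1}$ lines. Take certificates of $\F_1,\dots,\F_{d-1}$, and call each non-empty set $W^1\cap\dots\cap W^{d-1}$ an \emph{edge}. By Lemma \ref{lem:walls}, every set of $\F_d$ meets an edge. Almost surely each edge is a closed convex subset of a line, so it remains to count the edges.

An edge that is a full line meets one of the $d$ coordinate hyperplanes. By Lemma \ref{lem:count}, the expected number of such edges is at most $d\,16^{d-1}$.

Any other edge has an endpoint $x$ (possibly its only point). Then $|J_i(x)|\ge3$ for some $i$. For otherwise the edge would coincide, near $x$, with the solution set of $d-1$ affine equations, which contains a line through $x$. So, if $W^i=W_{jk}$, the intersection of the other $d-2$ walls meets the set
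\[
T=\{x: j,k,l\in J_i(x)\}
\]
for some third index $l$. Almost surely $\dim T\le d-2$. To see this, apply $(*)$ first to $\{\ell_j/E_j=\ell_k/E_k>0\}$ and then, with $E_j,E_k$ fixed, to $\{\ell_l/E_l=\ell_j/E_j>0\}$. Since $T$ is independent of the weights of the other $d-2$ certificates, Lemma \ref{lem:count} applies with $Q=T$.

There are at most $3(d-1)\binom{d+1}{3}$ choices of $i$, $\{j,k\}$ and $l$. Altogether, the expected number of edges is at most
\[
d\,16^{d-1}+3(d-1)\binom{d+1}{3}16^{d-2}\le d^4\,16^{d-1}.\qedhere
\]
\end{proof}

\section{Proof of the ``Comparison'' Lemma}\label{sec:comparison}

We compare both sides with the same integral of an $L_1$ quantity. The use of Cauchy variables to measure $L_1$ distances is familiar from the work of Indyk \cite{Ind}. In this section $\|\cdot\|$ is the $L_1$ norm of $\R^s$.

If $S$ has at most one point, the left-hand side is $0$. Otherwise parametrize $S$ affinely as $x(t)$, $t\in I$, and write
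\[
a=a(t)=\ell(x(t))=a(0)+tv\in\R^s.
\]
If $v=0$, the left-hand side is again $0$, so assume that $v\neq0$. The coordinates of $a$ sum to $1$ and those of $v$ sum to $0$. Hence $a$ and $v$ are linearly independent, and
\[
\rho(t)=\frac{\min_{\theta\in\R}\|v-\theta a\|}{\|a\|}>0.
\]

\subsection{Crossing the walls}

The wall $W_{jk}$ meets $S$ exactly when there are $t\in I$ and $\lambda>0$ such that
\[
(E_j,E_k)=(\lambda a_j,\lambda a_k)\qquad\text{and}\qquad E_l\ge\lambda a_l\quad\text{for all } l\ne j,k.
\]
The map $(t,\lambda)\mapsto(\lambda a_j,\lambda a_k)$ has Jacobian $\lambda|a_jv_k-a_kv_j|$. Let $I_{jk}\subseteq I$ be the set on which $a_j,a_k>0$, and let $U=\sum_l\max(a_l,0)$, so that $U\ge\|a\|/2$. Apply the area formula with the other weights fixed, and then average over those weights. This gives
\[
\Pr[W_{jk}\cap S\ne\emptyset]\le\int_{I_{jk}}\int_0^\infty\lambda|a_jv_k-a_kv_j|e^{-\lambda U}\,d\lambda\,dt=\int_{I_{jk}}\frac{|a_jv_k-a_kv_j|}{U^2}\,dt.
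\]
The numerator is unchanged if $v$ is replaced by $w=v-\theta a$, so it is at most $a_j|w_k|+a_k|w_j|$. Its sum over the pairs with $a_j,a_k>0$ is therefore at most $U\|w\|$. Choosing the best $\theta$ for each $t$, we obtain
\begin{equation}\label{eq:walls}
\sum_{j<k}\Pr[W_{jk}\cap S\ne\emptyset]\le2\int_I\rho(t)\,dt.
\end{equation}

\subsection{Crossing the random flat}

The random vector $(\langle\xi,a(t)\rangle,\langle\xi,v\rangle)$ has the integrable characteristic function $(\alpha,\beta)\mapsto e^{-\|\alpha a+\beta v\|}$. It thus has a continuous density $\phi_t$, and $\phi_t(0,y)=\phi_0(-ty,y)$. The flat $H$ meets the line of $S$ at the parameter $-\langle\xi,a(0)\rangle/\langle\xi,v\rangle$. By the formula for the density of a ratio,
\begin{equation}\label{eq:flat}
\Pr[H\cap S\ne\emptyset]=\int_I\int_\R|y|\,\phi_t(0,y)\,dy\,dt.
\end{equation}

Fix $t$ and put $\psi(y)=\phi_t(0,y)$. By Fourier inversion,
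\[
\psi(y)=\frac1{4\pi^2}\int_\R F(\beta)e^{-i\beta y}\,d\beta,\qquad\text{where}\quad F(\beta)=\int_\R e^{-\|\alpha a+\beta v\|}\,d\alpha.
\]
Since $F$ is continuous and integrable and $\psi\ge0$, the function $\psi$ is integrable, with
\[
M:=\int_\R\psi=\frac{F(0)}{2\pi}=\frac1{\pi\|a\|}.
\]
The convex body $D=\{(\alpha,\beta):\|\alpha a+\beta v\|\le1\}$ lies in the strip $|\beta|\le1/(\rho\|a\|)$, and its horizontal chords have length at most $2/\|a\|$. Consequently,
\[
N:=\sup\psi\le\frac1{4\pi^2}\int_\R F=\frac{2\,\mathrm{area}(D)}{4\pi^2}\le\frac{2}{\pi^2\rho\|a\|^2}.
\]
Among functions with values in $[0,N]$ and integral $M$, the integral of $|y|\psi(y)$ is smallest when $\psi=N$ on $[-M/(2N),M/(2N)]$. Hence
\[
\int_\R|y|\,\psi(y)\,dy\ge\frac{M^2}{4N}\ge\frac{\rho(t)}8.
\]
Together with \eqref{eq:walls} and \eqref{eq:flat}, this proves Lemma \ref{lem:comparison}. \qed

\section{A lower bound for Theorem \ref{thm:main}}\label{sec:lower}

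We first prove Theorem \ref{thm:lower} for $d=2n+1$. There will be $2n$ classes of three halfspaces each. The last class will consist of $4^n$ polytopes, one for each sign vector of length $2n$. They are designed so that the direction of a point of such a polytope determines a quarter of the signs.

\subsection{An auxiliary polytope}

Let $V=\Z_n\times\{-1,1\}$, and write the points of $\R^d$ as $(x,h)\in\R^V\times\R$. The \emph{position} of $a=(k,\pm1)\in V$ is $\bar a=k$, and $\bar S$ denotes the set of positions of $S\subseteq V$. For $i,k\in\Z_n$, let $[i,k]\in\{1,\dots,n\}$ be congruent to $k-i$. Fix real numbers $e_{ka}$, for $k\in\Z_n$ and $a\in V$, which are linearly independent over $\mathbb Q$ and satisfy $|e_{ka}-[\bar a,k]|<1/10$. For $0<\delta<1$ define the linear forms
\[
\mu_k(x)=\sum_{a\in V}\delta^{e_{ka}}x_a,\qquad \tau_{(k,\pm1)}(x,h)=h\pm\mu_k(x).
\]
For $\sigma\in\{-1,1\}^V$ and $z\in\R^V$ we write $\sigma z=(\sigma_az_a)_{a\in V}$.

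\begin{lemma}\label{lem:aux}
If $\delta$ is small enough, there are points $q_S=(z^S,h_S)$, for $S\subseteq V$, such that the following hold for every $\sigma\in\{-1,1\}^V$.
\begin{enumerate}
\item If $a\notin S$, then $z^S_a=0$. If $a\in S$, then $z^S_a>0$ and $\tau_a(\sigma z^S,h_S)>0$.
\item For every point $(z,h)$ of $P=\conv\{q_S:S\subseteq V\}$, at least $n/2$ indices $a\in V$ satisfy $z_a>0$ or $\tau_a(\sigma z,h)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_\emptyset=(0,-1)$. For $S\ne\emptyset$ put $h_S=\delta^{-1/2}$, set $z^S_a=0$ for $a\notin S$, and set
\[
z_a^S=\delta^{-\gamma_a},\quad\text{where }\gamma_a=\min_{b\in S}[\bar a,\bar b],\qquad\text{for }a\in S.
\]
If $k\in\bar S$, then $[\bar a,k]\ge\gamma_a$ for all $a\in S$. So $|\mu_k(\sigma z^S)|\le2n\delta^{-1/10}<h_S$, which proves the first property.

If $k\notin\bar S$ and $S\neq\emptyset$, take $a\in S$ with $[\bar a,k]$ minimal. Then $[\bar a,k]\le\gamma_a-1$, so $\mu_k(z^S)\ge\delta^{-9/10}$. It follows that
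\begin{equation}\label{eq:big}
\mu_k(z^S)>2h_S\qquad\text{whenever }k\notin\bar S,
\end{equation}
and this is also true for $S=\emptyset$.

Now let $(z,h)\in P$, and let $T$ be the support of $z$. If $T=\emptyset$, then $h=-1$ and all indices qualify. If $|T|\ge n/2$, the indices of $T$ suffice. So assume that $0<|T|<n/2$. The point $(z,h)$ is a convex combination of points $q_S$ with $S\subseteq T$. By \eqref{eq:big}, $\mu_k(z)>2h$ for all $k\notin\bar T$.

Call $k$ \emph{good} if one of the terms $\delta^{e_{ka}}z_a$ is at least $\frac34\mu_k(z)$, and \emph{bad} otherwise. We claim that fewer than $|T|$ positions are bad. For a bad $k$, the two largest terms are within a factor $8n$ of each other; join their indices by an edge labeled $k$. If there were $|T|$ bad positions, this multigraph on $T$ would contain a cycle $a_1,\dots,a_r,a_{r+1}=a_1$, with $r\ge2$ and distinct labels $k_1,\dots,k_r$. When we multiply the ratios of the terms along the cycle, the $z_a$ cancel, and we get
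\[
(8n)^{-r}\le\delta^{\,e}\le(8n)^r,\qquad\text{where } e=\sum_{i=1}^r\bigl(e_{k_ia_i}-e_{k_ia_{i+1}}\bigr).
\]
By linear independence $e\ne0$, and $e$ belongs to a finite list that does not depend on $\delta$. This is impossible for small $\delta$, and the claim follows.

So at least $n-2|T|$ positions $k\notin\bar T$ are good. For each of them $|\mu_k(\sigma z)|\ge\mu_k(z)/2>h$, and thus $\tau_a(\sigma z,h)<0$ for one of the two indices $a=(k,\pm1)$. Adding the indices of $T$, we obtain at least $n-|T|\ge n/2$ indices.
\end{proof}

\subsection{The construction}

Fix $\delta$ as in Lemma \ref{lem:aux}. For $\eps>0$ and $\sigma\in\{-1,1\}^V$ consider the linear map
\[
\Phi_\sigma(x,h)=\Bigl(\bigl(\sigma_ax_a+\eps\tau_a(x,h)\bigr)_{a\in V},\ h\Bigr).
\]
It is invertible for small $\eps$, and $\Phi_\sigma^{-1}(z,h)\to(\sigma z,h)$ uniformly on $P$ as $\eps\to0$. Put $P_\sigma=\Phi_\sigma^{-1}(P)$. By compactness, the second property in Lemma \ref{lem:aux} holds with $\max\{z_a,-\tau_a(\sigma z,h)\}\ge\eta$ for a fixed $\eta>0$. Hence we can fix $\eps$ so small that, for all $\sigma$ and $S$:
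\begin{enumerate}
\item[(a)] The point $\Phi_\sigma^{-1}(q_S)$ satisfies $-\sigma_ax_a=\eps\tau_a$ for $a\notin S$. For $a\in S$ it satisfies both $\tau_a>0$ and $\sigma_ax_a\ge\eps\tau_a$.
\item[(b)] Every point of $P_\sigma$ satisfies $\sigma_ax_a+\eps\tau_a\ge0$ for all $a$, and $|x_a|>\eps\tau_a$ for at least $n/2$ indices $a$.
\end{enumerate}

For $a\in V$, let the class $\F_a$ consist of the three halfspaces
\[
\{\tau_a>0\},\qquad\{x_a\ge\eps\tau_a\},\qquad\{-x_a\ge\eps\tau_a\}.
\]
They have no common point. Enumerate the sign vectors as $\sigma(1),\dots,\sigma(4^n)$, and let the last class consist of the dilates $C_r=\Lambda^rP_{\sigma(r)}$, where $\Lambda$ is large. By (b), no $P_\sigma$ contains the origin, so the $C_r$ are pairwise disjoint.

To check $\CH$, fix $\sigma=\sigma(r)$ and a halfspace from each $\F_a$. Let $S$ be the set of indices $a$ whose chosen halfspace is not $\{-\sigma_ax_a\ge\eps\tau_a\}$. By (a), the point $\Lambda^r\Phi_\sigma^{-1}(q_S)\in C_r$ lies in all the chosen halfspaces.

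If $|x_a|>\eps\tau_a$, then at most one sign $\sigma_a$ satisfies $\sigma_ax_a+\eps\tau_a\ge0$. So, by (b), a ray from the origin meets at most $2^{3n/2}$ of the polytopes $P_\sigma$.

We claim that, for large $\Lambda$, no line meets more than $1+2\cdot2^{3n/2}$ of the $C_r$. Otherwise, along a sequence $\Lambda\to\infty$, some line contains points $\Lambda^ry_r$ with $y_r\in P_{\sigma(r)}$, for all $r$ in a fixed set $R$ of larger size. We may assume that each $y_r$ converges, and that the unit direction of the line converges to $u$. Let $r_0=\min R$. For every other $r\in R$, the vector $y_r-\Lambda^{r_0-r}y_{r_0}$ is parallel to the line, so $\lim y_r$ is a multiple of $u$. Thus $|R|-1$ of the $P_\sigma$ meet the two rays spanned by $\pm u$, a contradiction.

Crossing the last class therefore takes at least $4^n/(3\cdot2^{3n/2})=2^{n/2}/3$ lines. For $d=2n+2$, multiply all the sets by $\R$, and add a class of two parallel hyperplanes orthogonal to the new axis. By projection, the same number of lines is needed. In both cases $2^{n/2}/3\ge2^{d/4}/5$, and Theorem \ref{thm:lower} follows. \qed

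\section{A counterexample to Conjecture \ref{conj}}\label{sec:counter}

Cheong, Goaoc and Holmsen \cite{CGH} ruled out weak $\eps$-nets for lines by placing thin convex sets along the rulings of a quadric. We also start from a ruled surface, namely the surface $\{(t,t^2,u,tu)\}$ in $\R^4$. We take segments on its rulings and polygons inscribed in its conics. A line that meets many of the polygons must pass through their vertices, so a small perturbation destroys all such lines.

\subsection{The four-dimensional construction}

Use the coordinates $(x,y,u,w)$. For $1\le i,j\le n$ and small $\eps>0$, put
\[
p_{ij}=\bigl(i,\ \ i^2,\ \ j+ij^3,\ \ ij+i^2j^3+\eps i^4+\eps^2j^7\bigr).
\]
Let $A_i=\conv\{p_{i1},\dots,p_{in}\}$ and $B_j=\conv\{p_{1j},\dots,p_{nj}\}$. Then $p_{ij}\in A_i\cap B_j$. The next two lemmas prove the first part of Theorem \ref{thm:counter}. Implicit constants depend only on $n$.

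\begin{lemma}
If $\eps$ is small enough, no $2$-flat meets five of the sets $A_i$.
\end{lemma}

\begin{proof}
On $A_i$ we have $(x,y)=(i,i^2)$ and $w-iu=\eps i^4+O(\eps^2)$. A $2$-flat that meets five of these sets projects onto the whole $(x,y)$-plane, so on this flat $u$ and $w$ are affine functions of $(x,y)$. The polynomial $w(t,t^2)-t\,u(t,t^2)$ has degree at most $3$, and it takes the value $\eps i^4+O(\eps^2)$ at five integers $i\in\{1,\dots,n\}$. Its fourth divided difference gives $0=\eps+O(\eps^2)$, which is impossible.
\end{proof}

\begin{lemma}
If $\eps$ is small enough, no line meets seven of the sets $B_j$.
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\eps\to0$, a line $L_\eps$ contains points $b_j\in B_j$ for all $j$ in a fixed set $J$ of size $7$. The sets are uniformly bounded, so we may assume that each $b_j$ converges and that $L_\eps$ converges to a line $L$. Write $b_j=\sum_r\lambda_rp_{rj}$ as a convex combination. Its coordinates satisfy
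\begin{equation}\label{eq:B}
\begin{gathered}
x=\sum_r\lambda_rr,\qquad y=\sum_r\lambda_rr^2,\\
u=j+j^3x,\qquad w=jx+j^3y+\eps\sum_r\lambda_rr^4+\eps^2j^7.
\end{gathered}
\end{equation}
We will twice use Descartes' rule of signs: a polynomial with at most seven monomials that vanishes on $J$ is identically zero.

\medskip\noindent\emph{The limit line.}
Let $L$ pass through $(x_0,y_0,u_0,w_0)$ with direction $(x_1,y_1,u_1,w_1)$. For $j\in J$ it meets the plane $\{u=j+j^3x,\ w=jx+j^3y\}$. Eliminating the parameter of $L$ gives
\[
(u_0-j-j^3x_0)(w_1-jx_1-j^3y_1)-(u_1-j^3x_1)(w_0-jx_0-j^3y_0)=0.
\]
This polynomial in $j$ involves only $1,j,j^2,j^3,j^4,j^6$, so it is identically zero. The coefficients of $j^2$ and $j^4$ give $x_1=y_1=0$. The coefficient of $j$ then gives $w_1=x_0u_1$, so $u_1\ne0$. The coefficient of $j^3$ now gives $y_0=x_0^2$.

Thus $(x,y)=(x_0,x_0^2)$ on all of $L$. By \eqref{eq:B}, this point lies in the polygon with vertices $(r,r^2)$. It must be a vertex, so $x_0=i$ for some $i\in\{1,\dots,n\}$. In particular, the $u$-coordinate of $b_j$ tends to $v_j=j+ij^3$.

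\medskip\noindent\emph{The perturbation.}
Put
\[
X=x-i,\qquad Y=y-2ix+i^2,\qquad Z=w-iu-\eps i^4.
\]
At $b_j$ we have $X=\sum_r\lambda_r(r-i)$ and $Y=\sum_r\lambda_r(r-i)^2$. Since each $r-i$ is an integer, $|X|\le Y$ and $|\sum_r\lambda_rr^4-i^4|\le n^4Y$. So \eqref{eq:B} yields, at $b_j$,
\begin{equation}\label{eq:local}
Z=v_jX+j^3Y+\eps^2j^7+O(\eps Y).
\end{equation}

As $u_1\ne0$, the restrictions of $X,Y,Z$ to $L_\eps$ are affine functions of $u$ for small $\eps$. Let $\kappa>0$ be the maximum of $\eps^2$ and the absolute values of their six coefficients. Along a subsequence, $X/\kappa$, $Y/\kappa$, $Z/\kappa$ and $\eps^2/\kappa$ converge to
\[
X_0+X_1u,\qquad Y_0+Y_1u,\qquad Z_0+Z_1u\qquad\text{and}\qquad c,
\]
where the seven numbers $X_0,X_1,Y_0,Y_1,Z_0,Z_1,c$ are not all zero. Divide \eqref{eq:local} and the inequality $|X|\le Y$ by $\kappa$ and pass to the limit. For $j\in J$ we get
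\begin{gather}
Z_0+(Z_1-X_0)v_j-X_1v_j^2-j^3(Y_0+Y_1v_j)-cj^7=0,\label{eq:poly}\\
|X_0+X_1v_j|\le Y_0+Y_1v_j.\label{eq:ineq}
\end{gather}
The polynomial in \eqref{eq:poly} involves only $1,j,j^2,j^3,j^4,j^6,j^7$, so it is identically zero. Its coefficients of $j^7,1,j^2,j^4,j,j^3$ give, in this order,
\[
c=0,\quad Z_0=0,\quad X_1=0,\quad Y_1=0,\quad Z_1=X_0,\quad Y_0=0.
\]
Now \eqref{eq:ineq} forces $X_0=0$. So all seven numbers vanish, a contradiction.
\end{proof}

\subsection{The general construction}

Let $n>6h$, and write $\R^d=(\R^4)^q\times\R^r$ with $q=\lfloor d/4\rfloor$. For each factor $\R^4$ take two classes: the preimages of the $A_i$, and the preimages of the $B_j$, under the projection to that factor. For each of the last $r$ coordinates take a class of $n$ distinct hyperplanes orthogonal to its axis. Let the remaining $2q$ classes be $\{\R^d\}$. This family satisfies $\CH$.

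A $k$-flat projects to a flat of dimension at most $k$. Hence $h$ flats of dimension $k$ can cross a class of the first kind only if $k\ge3$, a class of the second kind only if $k\ge2$, and a class of hyperplanes only if $k\ge1$. Therefore $\sum_ik_i\ge5q+r=d+q$, which completes the proof of Theorem \ref{thm:counter}. \qed

\section{Discussion}\label{sec:discussion}

For $f(d)=1$, the optimal number of lines in Theorem \ref{thm:MRR} lies between $2^{d/4}/5$ and $d^516^{d-1}$. We have not determined the base of the exponent. The classes of halfspaces in Section \ref{sec:lower} can be pierced by two points, so that construction says nothing about $f(d)\ge2$. Does a polynomial number of lines suffice once $f(d)$ is large enough?

Conjecture \ref{conj} holds for $d\le2$ and fails for $d\ge4$. We do not settle the case $d=3$. By Theorem \ref{thm:MRR}, it amounts to the following question from \cite{MRR}: if a $2$-colored family in $\R^3$ satisfies $\CH$, can one of its classes be crossed by a bounded number of lines?

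\end{document}
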